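\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Th}{\Theta}
\newcommand{\I}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\BH}{\mathbb B(H)}
\newcommand{\ot}{\mathbin{\bar\otimes}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}

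\begin{document}

\title[A Short Proof of Amalgamated Free Product Rigidity]{A Short Proof of Amalgamated Free Product Rigidity\\ for Group von Neumann Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G=\G_1*_\Sigma\G_2$, where $\Sigma$ is icc, amenable and equal to its one-sided commensurator in each $\G_i$. Chifan and Ioana proved that if each $\G_i$ is a product of two icc non-amenable bi-exact groups, then every group $\La$ with $L(\La)=L(\G)$ splits as an amalgam in the same way, up to unitary conjugacy. We give a short proof whose only input beyond textbook facts is Popa's intertwining criterion. The subgroups of $\La$ are obtained directly from the coassociativity of its comultiplication. The proof applies whenever each $\G_i$ is a product of two non-amenable groups.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The left regular representation of a countable group $\G$ generates a tracial von Neumann algebra $L(\G)$. Murray and von Neumann showed that it is a II$_1$ factor exactly when $\G$ is \emph{icc}, meaning that $\G$ is non-trivial and has no finite conjugacy class other than $\{e\}$ \cite{MvN43}. How much of $\G$ survives in this factor varies greatly. By Connes' theorem \cite{Co76}, the icc amenable groups all give the same one. At the other extreme, Ioana, Popa and Vaes \cite{IPV10} used Popa's deformation/rigidity theory to find groups that are determined by their factors.

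Between these extremes lie results which recover one structural feature of the group. Chifan, de Santiago and Sinclair \cite{CdSS15} did so for direct product decompositions, and Chifan and Ioana \cite{CI17} for amalgamated free product decompositions. The purpose of this paper is to give a short, self-contained proof of the latter result, in the following form.

\begin{main}\label{A}
Let $\G=\G_1*_\Sigma\G_2$ be an amalgamated free product of countable groups such that, for $i=1,2$:
\begin{enumerate}
\item $\Sigma$ is icc and amenable, and $[\Sigma:\Sigma\cap g\Sigma g^{-1}]=\infty$ whenever $g\in\G_i\setminus\Sigma$.
\item $\G_i=\G_i^1\times\G_i^2$, with $\G_i^1$ and $\G_i^2$ non-amenable.
\end{enumerate}

Put $M=L(\G)$, and suppose that $M=L(\La)$ for some group $\La$.

Then $\La$ splits as $\La_1*_{\La_0}\La_2$ in such a way that, for some unitary $u\in M$,
$$uL(\La_1)u^*=L(\G_1),\qquad uL(\La_2)u^*=L(\G_2),\qquad uL(\La_0)u^*=L(\Sigma).$$
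\end{main}

Theorem A of \cite{CI17} is the case in which the four groups $\G_i^j$ are also icc and bi-exact.

\begin{example}
Let $A$ be icc amenable and let $K$ be any non-trivial countable group. Since $A$ is malnormal in $A*K$, Theorem \ref{A} applies to $\G_1=\G_2=(A*K)\times(A*K)$ and $\Sigma=A\times A$. For bi-exact $K$ this is \cite[Example 1.1(a)]{CI17}. Here $K$ may be $SL_3(\mathbb Z)$, or a non-exact group.
\end{example}

When $\La$ is known in advance to be an amalgam of the same kind, the algebras $L(\G_i)$ are located by the Bass--Serre rigidity theory of \cite{IPP05,CH08}. The difficulty in Theorem \ref{A} is to find subgroups of a group about which nothing is assumed. Chifan and Ioana apply Ozawa's theorem on relatively bi-exact groups \cite{Oz03,BO08} several times, and then the ultrapower technique of \cite{Io11}, to obtain two commuting non-amenable subgroups of $\La$. They enlarge these to subgroups corresponding to the \emph{peripheral} subgroups $\G_1,\G_2$ by tensor splitting and finite index arguments in the manner of \cite{OP03,CdSS15}. Later work treats iterated amalgams and HNN extensions \cite{CDD20}, direct products of amalgams \cite{CD26}, and amalgams of wreath-like products \cite{AMCFQ26}. We know of no earlier proof of \cite[Theorem A]{CI17} that avoids the passage through commuting subgroups.

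The proof below does avoid it. It uses no bi-exactness, ultrapower technique, tensor splitting or index theory. It relies on Popa's intertwining criterion and on textbook facts about amenability, projections and amalgams of groups. Everything else is proved here, including the steps that were already known.

\begin{Remark}
The W$^*$- and C$^*$-superrigidity results \cite[Corollaries B and C]{CI17} are deduced there from Theorem \ref{A} by separate arguments, which we do not revisit.
\end{Remark}

\subsection*{Comments on the proof of Theorem \ref{A}}
Write $M_i=L(\G_i)$ and $B=L(\Sigma)$. Let $\Delta:M\to M\ot M$ be the comultiplication $\Delta(v_h)=v_h\otimes v_h$, $h\in\La$, whose use in rigidity theory goes back to \cite{PV09,IPV10}. We start from the known fact that $\Delta(M_i)$ lies in a direct sum of conjugates of corners of $M\ot M_1$ and $M\ot M_2$ (Proposition \ref{locate}).

The new step is the proof of Theorem \ref{peripheral}. In that direct sum, enlarge the first tensor factor from $M$ to $\mathbb B(\ell^2\La)$, and conjugate by the unitary that implements $\Delta$. Coassociativity shows that the resulting algebra $Q\subseteq\mathbb B(\ell^2\La)\ot L(\La)$ is \emph{graded}: if $\sum_hx_h\otimes v_h$ belongs to $Q$, then so does each term. Consequently $Q$ contains $q\otimes1$ for some projection $q$ of finite rank, and in fact of rank one. The corner of $Q$ cut out by $q\otimes 1$ is a graded subalgebra of $L(\La)$, that is, the algebra of a subgroup $\Th_i$. This gives in one step the information provided by \cite[Section 3]{CI17}. The enlargement is modelled on the stabilization trick for cocycle actions of Packer--Raeburn \cite{PR89} and Vaes--Vainerman \cite[Section 1.2]{VV01}. The strategy is also reminiscent of Furman's use of self-couplings in measure equivalence \cite{Fu99}.

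In Section \ref{final} we borrow three ideas from \cite[Section 4]{CI17}: intersect $\Th_1$ with a conjugate of $\Th_2$, pass to the one-sided commensurator, and use that $\Sigma$ is icc to see that $L(\Th_i)$ is a factor. We identify $B$ with a subgroup algebra \emph{first}, which removes the case distinction made there. Throughout, we compute with whole spaces of intertwiners, which can be multiplied without cutting down to corners.

\section{Preliminaries}

\noindent The results of this section are variants of standard ones. We prove them in the form in which they will be used.

\subsection{Terminology}
Groups are countable, and tracial von Neumann algebras $(M,\tau)$ have separable predual. Subalgebras are unital unless written as $P\subseteq pMp$. We write $(P)_1$ for the unit ball, $\mathcal U(P)$ for the unitary group and $E_P$ for the trace preserving conditional expectation. For $X,Y\subseteq M$, we denote by $XY$ the set of products and by $X^*$ the set of adjoints. The \emph{left support} of $X$ is the least projection $p$ with $px=x$ for all $x\in X$. For $u\in\mathcal U(M)$ and $\xi\in L^2(M)$, put $\rho(u)\xi=\xi u^*$.

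Let $N$ be a von Neumann algebra and $G$ a group with canonical unitaries $u_g\in L(G)$. The Fourier coefficients of $x\in N\ot L(G)$ are $x_g=(\id\otimes\tau)(x(1\otimes u_g^*))$, and the \emph{support} of $x$ is $\{g\mid x_g\neq0\}$. When $N$ is tracial, we abbreviate $1\otimes u_g$ to $u_g$, and for $S\subseteq G$ we let $e_S$ be the orthogonal projection onto $L^2(N)\otimes\ell^2(S)$.

The basic construction $\langle M,e_Q\rangle$ is the commutant of the right action of $Q$ on $L^2(M)$. If $M=N\ot L(G)$ and $Q=N\ot L(G_0)$ for a subgroup $G_0<G$, its canonical trace is given on positive elements by
\begin{equation}\label{trace}
\Tr(T)=\sum_{g\in G/G_0}\langle Tu_g,u_g\rangle.
\end{equation}

\subsection{Popa's criterion and spaces of intertwiners}
The following is \cite[Theorem 2.1 and Corollary 2.3]{Po03}. See \cite[Appendix C]{Va06} for the matrix form of (1).

\begin{theorem}[Popa]\label{popa}
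For von Neumann subalgebras $P\subseteq pMp$ and $Q\subseteq M$ of a tracial von Neumann algebra, the following are equivalent:
\begin{enumerate}
\item For some $n$, there are a normal, possibly non-unital, $*$-homomorphism $\psi:P\to\mathbb M_n(Q)$ and a non-zero partial isometry $v\in\mathbb M_{1,n}(pM)$ with $av=v\psi(a)$ for all $a\in P$.
\item No sequence $a_n\in\mathcal U(P)$ satisfies $\|E_Q(xa_ny)\|_2\to0$ for all $x,y\in M$.
\item $P'\cap p\langle M,e_Q\rangle p$ contains a non-zero positive element of finite trace.
\end{enumerate}
\end{theorem}

These conditions are denoted $P\prec Q$. One writes $P\prec^sQ$ if $Pr\prec Q$ for all non-zero projections $r\in P'\cap pMp$.

Let $\I(P,Q)$ be the set of $x\in pM$ with the following property: for every $\varepsilon>0$ there are $y_1,\dots,y_n\in M$ such that each element of $(P)_1x$ is within $\varepsilon$ of $\sum_ly_l(Q)_1$ in $\|\cdot\|_2$. This is a closed, two-algebra version of the one-sided quasi-normalizer of \cite{FGS10}. It can only grow when $P$ is replaced by a subalgebra with the same unit, and $\I(P,uQu^*)=\I(P,Q)u^*$ for $u\in\mathcal U(M)$.

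\begin{lem}\label{calculus}
Let $P\subseteq pMp$ and $Q,R\subseteq M$ be von Neumann subalgebras.
\begin{enumerate}
\item $\I(P,Q)$ is a right $Q$-module which is $\|\cdot\|_2$-closed in $M$. It is stable under left multiplication by the unitaries of $pMp$ that normalize $P$, so its left support commutes with them, and in particular with $P$. Also, $\I(Pr,Q)=r\I(P,Q)$ for projections $r\in P'\cap pMp$.
\item $\I(P,Q)\,\I(Q,R)\subseteq\I(P,R)$.
\item $P\prec Q$ if and only if $\I(P,Q)\neq0$. If $P\prec^sQ$, then $\sum_ly_ly_l^*=p$ for some countable family $y_l\in\I(P,Q)$.
\end{enumerate}
\end{lem}

{\it Proof.} Part (1) is immediate from the definition. For (2), let $x\in\I(P,Q)$ and $x'\in\I(Q,R)$. Approximate $(P)_1x$ by $\sum_ly_l(Q)_1$, and then, as finely as needed, $(Q)_1x'$ by $\sum_my_m'(R)_1$. This approximates $(P)_1xx'$ by $\sum_{l,m}y_ly_m'(R)_1$.

(3) If $v$ is as in Theorem \ref{popa}(1), then its entries lie in $\I(P,Q)$ and $vv^*\in P'\cap pMp$. This proves one implication and, by a maximality argument, the last assertion. If $P\nprec Q$, take a sequence $a_n$ violating Theorem \ref{popa}(2). For $x,\varepsilon,y_l$ as in the definition of $\I(P,Q)$,
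$$\|x\|_2^2=\langle a_nx,a_nx\rangle\leq\varepsilon\|x\|_2+\sum_l\|E_Q(y_l^*a_nx)\|_2\longrightarrow\varepsilon\|x\|_2.$$
Hence $x=0$. \hfill$\blacksquare$

\begin{lem}\label{module}
Let $Q\subseteq M$ be a subfactor, and let $X\subseteq M$ be a right $Q$-module which is $\|\cdot\|_2$-closed in $M$ and satisfies $X^*X\subseteq Q$.

Then $X=wQ$ for some partial isometry $w\in X$.
\end{lem}

{\it Proof.} The polar part of any $x\in X$ lies in $X$, being the limit of $x(x^*x+\varepsilon)^{-1/2}$. Let $w\in X$ be a partial isometry with no proper extension in $X$. Suppose that $y=x-w(w^*x)\in X$ is non-zero for some $x\in X$. Then $ww^*\neq1$, so $w^*w\neq1$. As $Q$ is a factor containing $y^*y$ and $w^*w$, there is $c\in Q$ with $yc(1-w^*w)\neq0$. Adding the polar part of this element to $w$ contradicts maximality. Thus $x=w(w^*x)\in wQ$ for all $x\in X$. \hfill$\blacksquare$

\subsection{Intertwiners and subgroups}
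The next lemma corresponds to \cite[Section 5]{FGS10} and \cite[Lemmas 2.2 and 2.4]{CI17}.

\begin{lem}\label{fourier}
Let $G_1,G_2<G$ be groups.
\begin{enumerate}
\item If $g$ is in the support of an element of $\I(L(G_1),L(G_2))$, then $[G_1:G_1\cap gG_2g^{-1}]<\infty$. If this index is finite, then $u_g\in\I(L(G_1),L(G_2))$.
\item Let $N$ be tracial, $P\subseteq p(N\ot L(G))p$, $x\in\I(P,N\ot L(G_1))$ and $y\in\I(P,N\ot L(G_2))$. Then $P\prec N\ot L(G_1\cap gG_2g^{-1})$ for every $g$ in the support of $x^*y$.
\end{enumerate}
\end{lem}

{\it Proof.} The elements $y_l$ in the definition of $\I$ may be taken finitely supported. So for $x\in\I(P,N\ot L(G_j))$ and $\varepsilon>0$, every large enough finite set $F\subseteq G$ satisfies
\begin{equation}\label{tight}
\|ax-e_{FG_j}(ax)\|_2\leq\varepsilon\quad\text{for all }a\in(P)_1.
\end{equation}

(1) Apply \eqref{tight} with $\varepsilon<|x_g|$ and $a=u_k$, $k\in G_1$. This gives $G_1g\subseteq FG_2$, so the index is finite. Conversely, if $G_1gG_2=\bigsqcup_{s\in F}sG_2$ with $F$ finite, then $au_g=\sum_{s\in F}u_sE_{L(G_2)}(u_s^*au_g)$ for all $a\in L(G_1)$.

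(2) Replace $x$ by $x((x^*y)_g\otimes1)$, $y$ by $yu_g^*$ and $G_2$ by $gG_2g^{-1}$. We may then assume that $g=e$ and $\delta:=\tau(x^*y)>0$. Since $\langle ay,ax\rangle=\delta$ for $a\in\mathcal U(P)$, \eqref{tight} gives a finite set $F$ such that
$$\delta/2\leq|\langle e_{FG_2}(ay),e_{FG_1}(ax)\rangle|\leq\|y\|_2\,\|e_{FG_1\cap FG_2}(ax)\|_2\quad\text{for all }a\in\mathcal U(P).$$
The set $FG_1\cap FG_2$ is a finite union of cosets $sG_0$ of $G_0=G_1\cap G_2$, and $\|e_{sG_0}(ax)\|_2=\|E_{N\ot L(G_0)}(u_s^*ax)\|_2$. Hence Theorem \ref{popa}(2) holds. \hfill$\blacksquare$

\subsection{Amalgamated free products and frames}\label{frames}
Let $\G=\G_1*_\Sigma\G_2$, and put $M=L(\G)$, $M_j=L(\G_j)$ and $B=L(\Sigma)$. The Bass--Serre tree of $\G$ has vertex set $\cV=\G/\G_1\sqcup\G/\G_2$ and edge set $\G/\Sigma$, the edge $g\Sigma$ joining $g\G_1$ to $g\G_2$.

Let $N$ be a von Neumann algebra. A \emph{frame} in $N\ot M$ is a pair $w=(w_1,w_2)$ of partial isometries, one of which may be zero, such that $w_1w_1^*+w_2w_2^*=1$ and $w_j^*w_j\in N\ot M_j$. It defines a von Neumann algebra
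$$\cA(w)=w_1(N\ot M_1)w_1^*\oplus w_2(N\ot M_2)w_2^*,$$
which satisfies
\begin{equation}\label{slide}
(\cA(w))_1\,w_j\subseteq w_j\,(N\ot M_j)_1.
\end{equation}
The following uniqueness statement is a form of \cite[Theorem 1.1]{IPP05}.

\begin{lem}\label{unique}
Let $N$ be tracial, and let $P\subseteq p(N\ot M)p$ satisfy $P\nprec N\ot B$. Put $X_j=\I(P,N\ot M_j)$.

Then $X_j^*X_j\subseteq N\ot M_j$ and $X_1^*X_2=0$. If moreover $p=1$ and $P\subseteq\cA(w)$ for a frame $w$, then $X_j=w_j(N\ot M_j)$.
\end{lem}

{\it Proof.} Unless $j=k$ and $g\in\G_j$, the group $\G_j\cap g\G_kg^{-1}$ fixes two distinct vertices, and so lies in a conjugate of $\Sigma$. By Lemma \ref{fourier}(2), no such $g$ is in the support of an element of $X_j^*X_k$. This proves the first assertion. For the second, \eqref{slide} gives $w_k\in X_k$. Hence every $x\in X_j$ satisfies $x=\sum_kw_kw_k^*x=w_j(w_j^*x)\in w_j(N\ot M_j)$. \hfill$\blacksquare$

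\section{Recovering the Peripheral Subgroups from Coassociativity}

\noindent The following notation is in force for the rest of the paper.

\begin{assumption}\label{setup}
The groups $\G$ and $\La$ are as in Theorem \ref{A}, with canonical unitaries $\{u_g\}_{g\in\G}$ and $\{v_h\}_{h\in\La}$. The algebras $M$, $M_1$, $M_2$, $B$ are as in Section \ref{frames}.
\end{assumption}

We aim at the following counterpart of \cite[Theorem 3.2]{CI17}.

\begin{theorem}\label{peripheral}
For each $i\in\{1,2\}$ there are a subgroup $\Th<\La$ and a frame $w$ in $M$ such that
$$L(\Th)=w_1M_1w_1^*\oplus w_2M_2w_2^*\qquad\text{and}\qquad M_i\prec L(\Th).$$
\end{theorem}

We first express the hypotheses on $\G$ in terms of intertwiners.

\begin{lem}\label{basic}
We have $\I(B,M_j)=M_j$, $\I(B,B)=B$ and $\I(M_1,M_2)=\I(M_2,M_1)=0$. Moreover $B'\cap M=\mathbb C$, so $B$, $M_1$, $M_2$ and $M$ are II$_1$ factors.
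\end{lem}

{\it Proof.} By hypothesis (1), each edge $g\Sigma$ with $g\in(\G_1\cup\G_2)\setminus\Sigma$ has infinite $\Sigma$-orbit. The path from the edge $\Sigma$ to a vertex other than $\G_1,\G_2$ crosses one of these edges, so such a vertex has infinite $\Sigma$-orbit too. Lemma \ref{fourier}(1) now gives $\I(B,M_j)=M_j$. Hence $B'\cap M\subseteq\I(B,B)\subseteq M_1\cap M_2=B$, and $B$ is a II$_1$ factor as $\Sigma$ is icc. Finally, for $j\neq k$ the group $\G_j\cap g\G_kg^{-1}$ is amenable, so it has infinite index in $\G_j$. Thus $\I(M_j,M_k)=0$. \hfill$\blacksquare$

\smallskip
In particular, $\G$ and $\La$ induce the same trace on $M$, and we may put $H=L^2(M)=\ell^2(\G)=\ell^2(\La)$. Let $\Delta_1=\Delta:M\to M\ot M$ be given by $\Delta(v_h)=v_h\otimes v_h$, and let
$$\Delta_2=(\id\otimes\Delta)\Delta=(\Delta\otimes\id)\Delta:M\to M\ot M\ot M.$$
The next lemma is a version of \cite[Proposition 7.2(4)]{IPV10}.

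\begin{lem}\label{nonamenable}
Let $G<\G$ be non-amenable, $n\in\{1,2\}$ and $N=M^{\ot n}$.

Then $\langle N\ot M,e_{N\ot B}\rangle$ has no state invariant under $\operatorname{Ad}\Delta_n(u_g)$ for all $g\in G$. In particular, $\Delta_n(L(G))\nprec N\ot B$.
\end{lem}

{\it Proof.} Let $p_h\in\BH$ be the projection onto $\mathbb Cv_h$. The unitary $W=\sum_hv_h^{\otimes n}\otimes p_h\in N\ot\BH$ satisfies $W(1\otimes x)W^*=\Delta_n(x)$ for $x\in M$. Averaging $\operatorname{Ad}(1\otimes\rho(u_s))$ against an invariant mean on $\Sigma$ gives a conditional expectation $E:N\ot\BH\to\langle N\ot M,e_{N\ot B}\rangle$. If $\varphi$ were an invariant state, then $f\mapsto\varphi(E(W(1\otimes f)W^*))$ would be a left $G$-invariant mean on $\ell^\infty(\G)\subseteq\BH$. This is impossible. The last assertion follows, since an element $T$ as in Theorem \ref{popa}(3) gives the invariant state $\Tr(T\,\cdot)/\Tr(T)$. \hfill$\blacksquare$

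\begin{prop}\label{locate}
For each $i\in\{1,2\}$ there is a frame $U_i=(U_{i1},U_{i2})$ in $M\ot M$ such that $\Delta(M_i)\subseteq\cA(U_i)$.
\end{prop}

This follows from known results on commuting subalgebras of amalgamated free products, see \cite{IPP05,CH08,Io12,Va13}. We give a direct proof at the end of the section.

\subsection*{Proof of Theorem \ref{peripheral}}
Consider the unitary $Z=\sum_hp_h\otimes v_h\in\BH\ot M$, with $p_h$ as above. In leg numbering notation,
\begin{equation}\label{Z}
Z(x\otimes1)Z^*=\Delta(x)\quad(x\in M),\qquad(\id\otimes\Delta)(Z)=Z_{12}Z_{13}.
\end{equation}
Fix $i$ and put $Y_j=Z^*U_{ij}$. Then $Y=(Y_1,Y_2)$ is a frame in $\BH\ot M$, and we define
$$Q=\cA(Y)=Y_1(\BH\ot M_1)Y_1^*\oplus Y_2(\BH\ot M_2)Y_2^*.$$
In this proof, Fourier coefficients $x_h\in\BH$ are taken with respect to $\La$.

\begin{claim}\label{graded}
If $x\in Q$ and $h\in\La$, then $x_h\otimes v_h\in Q$.
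\end{claim}

{\it Proof of Claim \ref{graded}.} We compare the two expressions for $\Delta_2$. For $j,k\in\{1,2\}$ put
$$V_{jk}=(\id\otimes\Delta)(U_{ij})\,(1\otimes U_{jk}).$$
Write $\Delta_2=(\id\otimes\Delta)\Delta$ and apply \eqref{slide} first to $U_i$ and then to $1\otimes U_j$. This gives
$$\Delta_2((M_i)_1)\,V_{jk}\subseteq V_{jk}\,(M\ot M\ot M_k)_1,$$
so $V_{jk}\in\I(\Delta_2(M_i),M\ot M\ot M_k)$. Since also $\Delta_2=(\Delta\otimes\id)\Delta$, the algebra of the frame $(\Delta\otimes\id)(U_i)$ in $(M\ot M)\ot M$ contains $\Delta_2(M_i)$. Put $R_k=\BH\ot M\ot M_k$, and note that $Z_{12}\in R_k$. By Lemmas \ref{nonamenable} and \ref{unique},
$$V_{jk}\in(\Delta\otimes\id)(U_{ik})\,R_k=Z_{12}\,(U_{ik})_{13}\,R_k.$$
Multiplying on the left by $(\id\otimes\Delta)(Z^*)=Z_{13}^*Z_{12}^*$, we obtain
$$(\id\otimes\Delta)(Y_j)\,(1\otimes U_{jk})\in(Y_k)_{13}\,R_k.$$
Now $(\id\otimes\Delta)(\BH\ot M_j)\subseteq\sum_k(1\otimes U_{jk})R_k(1\otimes U_{jk})^*$ by Proposition \ref{locate}. Therefore
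$$(\id\otimes\Delta)(Q)\subseteq\sum_k(Y_k)_{13}\,R_k\,(Y_k)_{13}^*.$$
Apply the functional $\tau(v_h^*\,\cdot)$ to the middle leg. This sends $(\id\otimes\Delta)(x)$ to $x_h\otimes v_h$, and sends the right-hand side into $Q$. \hfill$\square$

\smallskip
Let $D$ be the von Neumann algebra $\{d\in\BH\mid d\otimes1\in Q\}$. For a large enough finite rank projection $f$, the positive element $x=\sum_jY_j(f\otimes1)Y_j^*\in Q$ is non-zero, and $(\Tr\otimes\tau)(x)<\infty$. So $x_e$ is a non-zero positive trace class operator, and $x_e\in D$ by Claim \ref{graded}. Hence $D$ contains non-zero projections of finite rank. Let $q$ be one of least rank $n$, so that $qDq=\mathbb Cq$. Identify $q\BH q$ with $\mathbb M_n=\mathbb M_n(\mathbb C)$, and put
$$Q_0=(q\otimes1)Q(q\otimes1)\subseteq\mathbb M_n\otimes M,\qquad\Th=\{h\in\La\mid d\otimes v_h\in Q_0\text{ for some }d\neq0\}.$$
If $d\otimes v_h\in Q_0$, then $d^*d\in\mathbb Cq$, so $d$ is a multiple of a unitary of $\mathbb M_n$. It follows that $\Th$ is a subgroup. It also follows, using Claim \ref{graded}, that $(\mathbb M_n\otimes1)Q_0$ spans a weakly dense subspace of $\mathbb M_n\otimes L(\Th)$.

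The algebra $Q_0$ comes from a frame. Indeed, as $Y_kY_k^*$ is central in $Q$, the element $s_k=(q\otimes1)Y_k$ is a partial isometry. The projection $s_k^*s_k$ lies in the factor $\BH\ot M_k$ and has trace at most $n$. Choose $t_k\in\BH\ot M_k$ with $t_kt_k^*=s_k^*s_k$ and $t_k^*t_k\leq q\otimes1$. Then $w_k=s_kt_k$ defines a frame $w$ in $\mathbb M_n\otimes M$ with $Q_0=\cA(w)$.

\begin{claim}\label{rankone}
We have $n=1$. Hence $w$ is a frame in $M$, and $L(\Th)=Q_0=\cA(w)$.
\end{claim}

{\it Proof of Claim \ref{rankone}.} We work inside $\mathbb M_n\otimes M$, with the normalized trace $\operatorname{tr}$ on $\mathbb M_n$. Since $x_e$ is a scalar for every $x\in Q_0$, we have $E_{Q_0}(d\otimes1)=\operatorname{tr}(d)1$ for $d\in\mathbb M_n$. Let $d_1,\dots,d_{n^2}$ be an orthonormal basis of $(\mathbb M_n,\operatorname{tr})$. Then
$$y=\sum_l(d_l\otimes1)\,E_{Q_0}((d_l^*\otimes1)y)$$
for $y\in(\mathbb M_n\otimes1)Q_0$, and so for all $y\in\mathbb M_n\otimes L(\Th)$. Taking $y\in(Q_0)_1(d\otimes1)$ shows that $d\otimes1\in\I(Q_0,Q_0)$ for every $d\in\mathbb M_n$.

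Each non-zero summand of $Q_0=\cA(w)$ is an amplification of a non-amenable factor $M_k$, whereas $B$ is amenable. So $Q_0\nprec\mathbb M_n\otimes B$ by Theorem \ref{popa}(1). Lemmas \ref{calculus}(2) and \ref{unique} now give
$$(d\otimes1)w_k\in\I(Q_0,\mathbb M_n\otimes M_k)=w_k(\mathbb M_n\otimes M_k).$$
Thus $d\otimes1=\sum_k(d\otimes1)w_kw_k^*\in Q_0$ for every $d\in\mathbb M_n$. As $qDq=\mathbb Cq$, this forces $n=1$. \hfill$\square$

\smallskip
It remains to show that $M_i\prec L(\Th)$. For $a\in M_i$ we have $a\otimes1=Z^*\Delta(a)Z\in Q$. For $h\in\La$, the operator $\rho(v_h)\otimes1$ commutes with $U_{ij}\in M\ot M$, so
$$\rho(v_h)\otimes v_h=Z^*(\rho(v_h)\otimes1)Z=\sum_jY_j(\rho(v_h)\otimes1)Y_j^*\in Q.$$
Hence $qa\rho(v_h)q\otimes v_h\in Q_0$. If $\xi$ is a unit vector in $qH$, this means that $\langle a\xi v_h^*,\xi\rangle=0$ for all $a\in M_i$ and $h\notin\Th$. Let $K\subseteq H$ be the closed span of $M_i\xi L(\Th)$. Then the subspaces $Kv_h^*$, $h\in\La/\Th$, are pairwise orthogonal. The orthogonal projection $p_K$ onto $K$ belongs to $M_i'\cap\langle M,e_{L(\Th)}\rangle$, and by \eqref{trace},
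$$\Tr(p_K)=\sum_{h\in\La/\Th}\|p_K(v_h)\|_2^2=\sum_{h\in\La/\Th}\|p_{Kv_h^*}(1)\|_2^2\leq1.$$
So $M_i\prec L(\Th)$ by Theorem \ref{popa}(3). \hfill$\blacksquare$

\subsection*{Proof of Proposition \ref{locate}}
As in \cite{CH08}, we apply Popa's spectral gap argument \cite{Po06} to a version of the deformation of \cite{IPP05}. Word length is controlled by a limit measure on the tree, in the spirit of the boundary arguments of \cite{Oz03,BC14}.

Put $\cM=M\ot M$, $\cM_j=M\ot M_j$, $\cB=M\ot B$ and $P=\Delta(L(\G_i^1))$. Supports now refer to the group $\G$ in the second leg. By Lemma \ref{nonamenable}, $P\nprec\cB$. So Lemmas \ref{unique} and \ref{module} give partial isometries $U_{ij}$ with
$$\I(P,\cM_j)=U_{ij}\cM_j,\qquad U_{ij}^*U_{ij}\in\cM_j,\qquad U_{i1}^*U_{i2}=0.$$
The unitaries $\Delta(u_g)$, $g\in\G_i$, normalize $P$. By Lemma \ref{calculus}(1), $\Delta(M_i)U_{ij}\subseteq U_{ij}\cM_j$, and the projection $r=1-\sum_jU_{ij}U_{ij}^*$ commutes with $\Delta(M_i)$. It therefore suffices to prove that $r=0$.

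Suppose that $r\neq0$. Since $r\I(P,\cM_j)=0$, we have $Pr\nprec\cM_j$ for $j=1,2$. Since $\Delta(L(\G_i^2))\nprec\cB$, there are unitaries $a_n$ of $\Delta(L(\G_i^2))r$ such that
\begin{equation}\label{null}
\|E_\cB(xa_ny)\|_2\to0\quad\text{for all }x,y\in\cM.
\end{equation}
They commute with $P$. Fix a free ultrafilter $\omega$ on $\mathbb N$. Let $o\in\cV$ be the vertex $\G_1$, and put $|g|=\operatorname{dist}(o,go)$.

\begin{claim}\label{long}
For every $l\geq0$ we have $\lim_{n\to\omega}\|e_{\{g\,:\,|g|\leq l\}}(a_n)\|_2=0$.
\end{claim}

{\it Proof of Claim \ref{long}.} For $S\subseteq\cV$, let $f_S=e_{\{g\,:\,g^{-1}o\in S\}}$, and let $\mu(S)$ be the weak operator limit along $\omega$ of $a_n^*f_Sa_n\in\mathbb B(L^2(\cM))$. Then $\mu$ is positive and finitely additive, $\mu(\cV)=r$, and $\rho(u_g)\mu(S)\rho(u_g)^*=\mu(gS)$. Each $\mu(S)$ commutes with the right action of $M\otimes1$.

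For adjacent vertices $\alpha\sim\beta$, let $S(\alpha,\beta)$ be the half-tree of vertices closer to $\beta$ than to $\alpha$. We check that $\mu(S)$ commutes with $P$ when $S=S(\alpha,\beta)$. Given $k\in\G$, the commutator $[f_S,u_k]$ vanishes on $L^2(M)\otimes u_g$ unless the edge $\{g\alpha,g\beta\}$ lies on the path from $o$ to $k^{-1}o$. The exceptional $g$ form a finite union of sets $s\Sigma t$. By \eqref{null},
$$\langle[f_S,y]a_nx,a_nx'\rangle\to0$$
for all $x,x'\in\cM$ and all finitely supported $y\in\cM$. This expression is bounded by $2\|y\|_2\|x\|\|x'\|$, so it tends to $0$ for every $y\in\cM$. For $y\in P$, its limit along $\omega$ is $\langle[\mu(S),y]x,x'\rangle$. So $[\mu(S),y]=0$.

For $\alpha\in\cV$, define
$$T_\alpha=r-\sum_{\beta\sim\alpha}\mu(S(\alpha,\beta)).$$
The half-trees in this sum are disjoint, so $0\leq T_\alpha\leq r$. Moreover, $T_\alpha$ commutes with $P$, and $\rho(u_g)T_\alpha\rho(u_g)^*=T_{g\alpha}$. Let $F\subseteq\cV$ be finite. For $\alpha\in F$, let $C_\alpha$ be the complement of the union of the finitely many $S(\alpha,\beta)$ that meet $F$. The sets $C_\alpha$ are pairwise disjoint and $T_\alpha\leq\mu(C_\alpha)$. Hence $\sum_{\alpha\in\cV}T_\alpha\leq r$. For the vertex $\alpha=\G_j$ we get $T_\alpha\in(Pr)'\cap r\langle\cM,e_{\cM_j}\rangle r$, and by \eqref{trace},
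$$\Tr(T_\alpha)=\sum_{g\in\G/\G_j}\langle T_{g\alpha}1,1\rangle\leq1.$$
Since $Pr\nprec\cM_j$, this $T_\alpha$ vanishes. By equivariance, all the $T_\alpha$ vanish.

Consequently, whenever $\alpha\sim\beta$,
$$\mu(S(\alpha,\beta))=r-\mu(S(\beta,\alpha))=\sum_{\gamma\sim\beta,\ \gamma\neq\alpha}\mu(S(\beta,\gamma)).$$
Starting from $T_o=0$, induction on $l$ shows that $r$ is the sum of the $\mu(S(\alpha,\beta))$ over all adjacent pairs with $\operatorname{dist}(o,\alpha)=l$ and $\operatorname{dist}(o,\beta)=l+1$. These half-trees are disjoint from one another and from the ball $S_l$ of radius $l$ around $o$. So $\mu(S_l)=0$, and $\lim_\omega\|f_{S_l}(a_n)\|_2^2=\langle\mu(S_l)1,1\rangle=0$. \hfill$\square$

\smallskip
Let $\widetilde\G=\G*_\Sigma(\Sigma\times\{e,\sigma\})$, where $\sigma$ has order two, and put $\widetilde\cM=M\ot L(\widetilde\G)$. For $0<t<\pi/2$, the unitary $z_t=\cos t+\sqrt{-1}\,(\sin t)u_\sigma$ commutes with $B$. So there is a homomorphism $\theta_t:\G\to\mathcal U(L(\widetilde\G))$ given by $g\mapsto u_g$ on $\G_1$ and by $g\mapsto z_tu_gz_t^*$ on $\G_2$. A reduced word $g$ has $|g|/2$ letters from $\G_2\setminus\Sigma$, so $\theta_t(g)$ contains $|g|$ factors $z_t^{\pm1}$. Expand these factors. In a term involving $\sigma$, consecutive occurrences of $\sigma$ are separated by elements of $\G\setminus\Sigma$, so the term is supported outside $\G$. Therefore
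$$E_{L(\G)}(\theta_t(g))=(\cos t)^{|g|}u_g.$$
In particular, $x\otimes u_g\mapsto x\otimes\theta_t(g)$ preserves the trace, and extends to an embedding $\theta_t:\cM\to\widetilde\cM$. For each $y\in\cM$, we have $\|\theta_t(y)-y\|_2\to0$ as $t\to0$.

Put $\xi_{t,n}=\theta_t(a_n)-E_\cM(\theta_t(a_n))$. By Claim \ref{long}, $\lim_{n\to\omega}\|\xi_{t,n}\|_2=\|r\|_2>0$ for every $t$. For $y\in P$, the element $\theta_t(y)$ commutes with $\theta_t(a_n)$, so
$$\|[y,\xi_{t,n}]\|_2\leq\|[y,\theta_t(a_n)]\|_2\leq2\|y-\theta_t(y)\|_2.$$
Hence the $\cM$-bimodule $\mathcal H=L^2(\widetilde\cM)\ominus L^2(\cM)$ contains unit vectors $\eta_m$ with $\|[y,\eta_m]\|_2\to0$ for all $y\in P$. By normal forms, $\mathcal H\cong L^2(\cM)\otimes_\cB\mathcal K$, where $\mathcal K$ is the $\cB$-$\cM$-bimodule of vectors supported on reduced words that begin with $\sigma$. The left action of $\cM$ on $\mathcal H$ thus extends to an action of $\langle\cM,e_\cB\rangle$ that commutes with the right action. Then $T\mapsto\lim_{m\to\omega}\langle T\eta_m,\eta_m\rangle$ is a state on $\langle\cM,e_\cB\rangle$ invariant under conjugation by $\mathcal U(P)$. This contradicts Lemma \ref{nonamenable}. \hfill$\blacksquare$

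\section{Proof of Theorem \ref{A}}\label{final}

\noindent We keep Assumption \ref{setup}. To recognize $B$ as a subgroup algebra we use the following criterion, which is proved after the theorem. It plays the role of \cite[Claims 4.2--4.4]{CI17}.

\begin{prop}\label{core}
Let $\Omega<\La$ be a subgroup with $B\prec L(\Omega)$ and $L(\Omega)\prec^sB$.

Then $B$ is unitarily conjugate to $L(\La_0)$ for some subgroup $\La_0<\La$.
\end{prop}

{\it Proof of Theorem \ref{A}.} For $i=1,2$, Theorem \ref{peripheral} provides a subgroup $\Th_i<\La$ and a frame $(w_{i1},w_{i2})$ in $M$ such that
\begin{equation}\label{theta}
L(\Th_i)=w_{i1}M_1w_{i1}^*\oplus w_{i2}M_2w_{i2}^*\qquad\text{and}\qquad M_i\prec L(\Th_i).
\end{equation}
These properties persist, with a new frame, when $L(\Th_i)$ is conjugated by a unitary. They imply
\begin{equation}\label{both}
w_{ik}\in\I(L(\Th_i),M_k)\qquad\text{and}\qquad w_{ik}^*\in\I(M_k,L(\Th_i)).
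\end{equation}
The first assertion follows from \eqref{slide}. For the second, let $w=w_{ik}\neq0$. As $M_k$ is a II$_1$ factor, there are finitely many $c_l\in(M_k)_1$ with $\sum_lc_lw^*wc_l^*=1$. For $a\in(M_k)_1$ we get $aw^*=\sum_lc_lw^*(wc_l^*aw^*)\in\sum_lc_lw^*(L(\Th_i))_1$.

The spaces $\I(M_i,L(\Th_i))$ are non-zero, and they have left support $1$ since $M_i'\cap M=\mathbb C$. So there are $x_i\in\I(M_i,L(\Th_i))$ with $x_1^*x_2\neq0$. Choose $h\in\La$ with $\tau(x_1^*x_2v_h^*)\neq0$. Replacing $\Th_2$ by $h\Th_2h^{-1}$ and $x_2$ by $x_2v_h^*$, we may assume that
\begin{equation}\label{pair}
\tau(x_1^*x_2)\neq0.
\end{equation}

\begin{claim}\label{edge}
The algebra $A=L(\Th_1\cap\Th_2)$ satisfies $B\prec A$ and $A\prec^sB$.
\end{claim}

{\it Proof of Claim \ref{edge}.} Since $x_i\in\I(B,L(\Th_i))$, Lemma \ref{fourier}(2) and \eqref{pair} give $B\prec A$.

Suppose that $Ar\nprec B$ for a non-zero projection $r\in A'\cap M$. We have $rw_{ik}\in\I(Ar,M_k)$. By Lemma \ref{unique}, $w_{1j}^*rw_{2k}$ vanishes if $j\neq k$ and lies in $M_k$ if $j=k$. So \eqref{both} and Lemma \ref{calculus}(2) yield
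$$r=\sum_kw_{1k}(w_{1k}^*rw_{2k})w_{2k}^*\in\I(L(\Th_1),L(\Th_2)).$$
As $\tau(r)\neq0$, Lemma \ref{fourier}(1) shows that $1\in\I(L(\Th_1),L(\Th_2))$, whence $x_1\in\I(M_1,L(\Th_2))$. By Lemma \ref{basic},
$$x_1w_{22}\in\I(M_1,M_2)=0\qquad\text{and}\qquad x_2w_{21}\in\I(M_2,M_1)=0.$$
Thus $x_2x_1^*=\sum_k(x_2w_{2k})(x_1w_{2k})^*=0$, contradicting \eqref{pair}. \hfill$\square$

\smallskip
Proposition \ref{core} now applies. After conjugating all the $v_h$ by a single unitary, we may assume that $B=L(\La_0)$ for a subgroup $\La_0<\La$. We show that the conclusion then holds with $u=1$.

Fix $i$. By \eqref{theta}, $\I(L(\La_0),L(\Th_i))\neq0$. By Lemma \ref{fourier}(1), some conjugate $\La_i$ of $\Th_i$ satisfies $[\La_0:\La_0\cap\La_i]<\infty$, and then $1\in\I(B,L(\La_i))$. Since $L(\La_0)'\cap M=\mathbb C$, every $h\in\La\setminus\{e\}$ has infinitely many conjugates under $\La_0$, and hence under the finite index subgroup $\La_0\cap\La_i$. So $L(\La_i)$ is a factor, and only one summand occurs in \eqref{theta}. That is, $L(\La_i)=wM_kw^*$ for some $k$ and some unitary $w$. But
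$$w=1\cdot w\in\I(B,L(\La_i))\,\I(L(\La_i),M_k)\subseteq\I(B,M_k)=M_k.$$
Hence $L(\La_i)=M_k$. Since $M_i\prec L(\La_i)$, Lemma \ref{basic} forces $k=i$.

Finally, $M_1\cap M_2=B$ gives $\La_1\cap\La_2=\La_0$. The groups $\La_1,\La_2$ generate $\La$ because $M_1,M_2$ generate $M$. For $h\in\La_i\setminus\La_0$ we have $v_h\in M_i$ and $E_B(v_h)=0$. As $M_1$ and $M_2$ are free over $B$, an alternating product of such unitaries has trace zero, so the corresponding group element is non-trivial. Therefore $\La=\La_1*_{\La_0}\La_2$. \hfill$\blacksquare$

\subsection*{Proof of Proposition \ref{core}}
Put $A=L(\Omega)$, $X=\I(B,A)$ and $Y=\I(A,B)$. Let
$$C=\{h\in\La\mid v_h\in\I(A,A)\},$$
and let $\La_0$ be the subgroup generated by $C$. By Lemma \ref{fourier}(1), $C$ is the one-sided commensurator of $\Omega$, and every element of $\I(A,A)$ is supported in $C$. Lemmas \ref{calculus}(2) and \ref{basic} give
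\begin{equation}\label{products}
XY\subseteq B,\qquad YX\subseteq L(\La_0),\qquad Xv_h\subseteq X\quad(h\in C).
\end{equation}

Since $A\prec^sB$, there are $y_l\in Y$ with $\sum_ly_ly_l^*=1$. For $x\in X$ we get $x^*=\sum_ly_l(xy_l)^*\in Y$. Thus $X^*\subseteq Y$, and so $XX^*\subseteq B$. By Lemma \ref{module}, $X^*=wB$ for a partial isometry $w$, which is non-zero since $B\prec A$.

Put $z=ww^*$. For $h\in C$, \eqref{products} gives $v_h^*w\in wB$. Hence $v_h^*zv_h\leq z$, and equality holds because the traces agree. So $z$ commutes with $L(\La_0)$, and
$$(1-z)YX=YX(1-z)=0.$$
The left support of $X$ is a non-zero projection in $B'\cap M=\mathbb C$, so it equals $1$. Hence $(1-z)Y=0$, and $\sum_ly_ly_l^*=1$ gives $z=1$.

Thus $w$ is unitary, and $v_h\in wBw^*$ for every $h\in C$. Conversely, $wBw^*\subseteq X^*X\subseteq YX\subseteq L(\La_0)$. We conclude that $wBw^*=L(\La_0)$. \hfill$\blacksquare$

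\end{document}
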